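\documentclass[12pt]{amsart}
\usepackage{amssymb,bm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\deft}[1]{\textbf{\textup{#1}}}
\newcommand{\ca}{\mathcal}
\newcommand{\cao}{\mathfrak o}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\x}{\times}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\def\d{\operatorname{d}}
\DeclareMathOperator{\res}{res}

\newtheorem{thmint}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}

\title[Ax--Kochen/Ershov for pre-$H$-fields]{A short proof of the Ax--Kochen/Ershov theorem for differential-henselian pre-$H$-fields}
\author{Claude}
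\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pynn-Coates proved that two nontrivially valued pre-$H$-fields that are differential-henselian, real closed, and closed under exponential integration are elementarily equivalent exactly when their ordered differential residue fields are.
We give a short proof of this theorem and of the accompanying relative quantifier elimination, working directly from the axioms.
The proof needs no asymptotic couples, differential-henselizations, or differential-Hensel-Liouville closures, and it does not quote any maximality theorem for differential-henselian fields.
\end{abstract}
\maketitle

\section{Introduction}

Pre-$H$-fields were introduced in \cite{AD} as an algebraic framework for Hardy fields and transseries, and they underlie the model theory of transseries developed in \cite{ADH}.
In \cite{PC}, Pynn-Coates studies the pre-$H$-fields that are \emph{$\d$-Hensel-Liouville closed}, meaning differential-henselian, real closed, and closed under exponential integration.
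An example is an $\aleph_0$-saturated elementary extension of the field of transseries, with its exponentially bounded elements as valuation ring.
His main theorem is an Ax--Kochen/Ershov principle, a counterpart of the results of Scanlon \cite{Sca} and Hakobyan \cite{Hak} for monotone fields.

\begin{thmint}\label{int:ake}
Two $\d$-Hensel-Liouville closed pre-$H$-fields with nontrivial valuations are elementarily equivalent as ordered valued differential fields if and only if their residue fields are elementarily equivalent as ordered differential fields.
\end{thmint}

Nontriviality of the valuation is part of the theory $T^{\operatorname{dhl}}$ in \cite[\S7]{PC}.
It cannot be omitted, since the residue field of such a field, trivially valued, is again $\d$-Hensel-Liouville closed.

We give a new proof of Theorem~\ref{int:ake}.
It yields the stronger two-sorted form from \cite{PC}, in which the residue field may carry arbitrary extra structure (Theorem~\ref{eqthm}), and with it relative quantifier elimination and stable embeddedness of the residue field (Corollary~\ref{relQE}).
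We do not revisit the results of \cite{PC} on closures, model companions, and NIP, or its examples.

The original proof has three substantial components.
These are quantifier elimination for a theory of asymptotic couples \cite[\S4]{PC}, the construction of $\d$-Hensel-Liouville closures \cite[\S6]{PC}, and the main theorems of \cite{PC20} on differential-algebraic maximality and differential-henselizations.
The last of these rests in turn on Newton diagrams and unravellers.
We replace each component by a short argument.
\begin{enumerate}
\item Suppose we repeatedly take a logarithmic derivative and subtract a best approximation from the base field.
The resulting elements $y_0,y_1,\dots$ satisfy $y_0\succ y_1\succ\cdots\succ 1$.
So the size of a monomial in the $y_n$ can be read off from a single term of its logarithmic derivative, and asymptotic couples are not needed.
\item The images of $y_0,\dots,y_N$ can be chosen in reverse order, by exponential integration in the target field.
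This removes the case distinction on cofinality.
It also does not require the base field to have exponential integration, so no closure has to be built.
\item Let $P$ be a minimal differential polynomial of a chain of balls.
We rescale $P$ so that its linear part balances a nonlinear part, and take one partial derivative.
Minimality then shows that the linear part dominates on small balls of the chain.
This replaces the appeal to \cite{PC20}.
\end{enumerate}

Several ingredients are taken from earlier work.
The iteration in (1) comes from \cite[\S16.1]{ADH} and \cite[\S4]{PC}, and resembles the iteration of logarithms in \cite{DMM}.
The residue field step is essentially \cite[Theorem~6.3.2, Lemma~7.1.4]{ADH}.
Our treatment of immediate extensions follows Kaplansky's pattern \cite{Kap}, in the differential form of \cite{ADH,ADH18}.
The reduction to showing that the linear part dominates is isolated in \cite{DPC}, and partial derivatives of rescaled polynomials occur in \cite[\S14.4]{ADH} and \cite{PC20}.
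The balancing scale in (3) is given by the Equalizer Theorem \cite[Theorem~6.0.1]{ADH}, of which \cite{ZH} has an effective version.
We prove the form that we need, using the estimates and weights of \cite[Chapter~6]{ADH}.
What we believe to be new are the three shortcuts above.
The only result we quote, beyond basic algebra and model theory, is that a convex valuation extends uniquely to a convex valuation of the real closure.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the setting and gives a criterion for extending an embedding by one element.
Sections~\ref{sec:res}, \ref{sec:val}, and \ref{sec:imm} treat extensions of the residue field, extensions of the value group, and immediate extensions; they are independent of each other.
Section~\ref{sec:main} combines them.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be an ordered field with a derivation and a convex valuation ring $\ca O$.
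We denote the maximal ideal by $\cao$, the valuation by $v\colon K^\x\to\Gamma$, and the ordered residue field by $\bm k$, with residue map $a\mapsto\overline a$.
Subscripts indicate the same objects for other fields.
We write $a\prece b$, $a\prec b$, $a\asymp b$ for $va\ges vb$, $va>vb$, $va=vb$, respectively, and $a\sim b$ for $a-b\prec b$.
For $a\neq0$, put $a^\dagger\coloneqq a'/a$.
The valuation of a differential polynomial $P\in K\{Y\}$ is the least valuation of its coefficients, and the relations above extend accordingly.
The homogeneous part of $P$ of degree $d$ is $P_d$, and $P_{\x g}\coloneqq P(gY)$.

Such a $K$ is a \deft{pre-$H$-field} if:
\begin{enumerate}[label=(H\arabic*),leftmargin=4em]
\item\label{H1} $f'\prec g^\dagger$ whenever $f\prece1$ and $0\neq g\prec1$;
\item\label{H2} $f'>0$ whenever $f>\ca O$.
\end{enumerate}
It has \deft{small derivation} if $\cao'\subseteq\cao$.
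Then also $\ca O'\subseteq\ca O$: if $a\prece1\prec a'$, then $\varepsilon\coloneqq1/a'$ would satisfy $a\varepsilon\prec1$ and $(a\varepsilon)'=1+a\varepsilon'\sim1$.
Thus $\bm k$ becomes an ordered differential field.
We call $K$ \deft{$\d$-henselian} if it has small derivation and:
\begin{enumerate}[label=(DH\arabic*),leftmargin=4em]
\item\label{DH1} $1+A$ has a zero in $\bm k$ for each nonzero homogeneous linear $A\in\bm k\{Y\}$;
\item\label{DH2} each $P\in\ca O\{Y\}$ with $P_0\prec1$ and $P_1\asymp1$ has a zero in $\cao$.
\end{enumerate}
It is \deft{$\d$-Hensel-Liouville closed} if in addition it is real closed and $(K^\x)^\dagger=K$.
In that case $\Gamma$ is divisible.

\begin{ass}
From now on, $K$ and $L$ are $\d$-Hensel-Liouville closed pre-$H$-fields with nontrivial valuations.
\end{ass}

For $\gamma\in\Gamma$, let $O(\gamma)$ be the smallest convex subgroup of $\Gamma$ containing $\gamma$, and let $o(\gamma)$ be the convex subgroup $\{\delta: m|\delta|\les|\gamma|\text{ for all }m\in\N\}$.
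Note that $\gamma\in o(\gamma)$ only if $\gamma=0$.
Inside an equation or inequality, $o(\gamma)$ stands for some element of this group.

\begin{lem}\label{dagger}
Let $y\in K^\x$ and $n\in\N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{dagger1} We have $y^\dagger>\ca O$, $y^\dagger\in\ca O$, or $y^\dagger<\ca O$ according as $y\succ1$, $y\asymp1$, or $y\prec1$.
\item\label{dagger2} We have $v(y^{(n)}/y)\ges o(vy)$. In particular, $y^\dagger\prec y$ if $y\succ1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $y\asymp1$, then $y^\dagger\in\ca O$ because $\ca O'\subseteq\ca O$.
Suppose $y\succ1$.
By \ref{DH1} there is $x\in\ca O$ with $x'\sim1$, so \ref{H1} gives $1\prec(1/y)^\dagger=-y^\dagger$.
Also $y^\dagger=|y|^\dagger>0$ by \ref{H2}.
Hence $y^\dagger>\ca O$.
For $y\prec1$, pass to $1/y$.

For \ref{dagger2}, let $m\ges1$ and take $h\in\ca O$ with $vh=|vy|/m$, so $y\asymp h^{\pm m}$.
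The derivation maps $h^l\ca O$ into $h^{l-1}\ca O$ for every $l\in\Z$, so $y^{(n)}\prece yh^{-n}$.
Thus $v(y^{(n)}/y)\ges-n|vy|/m$ for every $m\ges1$.
\end{proof}

The \deft{complexity} of a nonconstant differential polynomial $P$ of order $r$ is the triple $(r,\deg_{Y^{(r)}}P,\deg P)$, and these triples are ordered lexicographically.
We give nonzero constants a complexity below all triples, and give $0$ a complexity above all triples.
We call $Q$ \deft{simpler} than $P$ if its complexity is strictly lower.
In particular, such a $Q$ is nonzero.
If $P\neq0$, then any linear combination of the partial derivatives $\partial P/\partial Y^{(m)}$ is zero or simpler than $P$.

Given an ordered differential field embedding $j\colon\bm k\to\bm k_L$, a \deft{$j$-embedding} is an ordered valued differential field embedding $i\colon E\to L$, where $E$ is a differential subfield of $K$, such that $\overline{i(a)}=j(\overline a)$ for all $a\in\ca O_E$.

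\begin{ass}
Until the end of \S\ref{sec:imm}, $L$ is $|K|^+$-saturated, and we fix $j$ and a $j$-embedding $E\to L$.
We treat this embedding as an inclusion.
\end{ass}

Say that $E$ is \deft{extendable} if the inclusion $E\to L$ extends to a $j$-embedding of a strictly larger differential subfield of $K$.
If $\bm k_E=\bm k$, then any ordered valued differential field embedding that extends the inclusion is automatically a $j$-embedding.
A \deft{best approximation} to $f\in K$ is an element $b\in E$ with $f-b\prece f-a$ for all $a\in E$.

Call $(u,w)\in K^\x\x L^\x$ \deft{linked} if some $c\in E^\x$ satisfies $u\asymp c$, $w\asymp c$, and $j(\overline{u/c})=\overline{w/c}$.
The linked pairs form a subgroup of $K^\x\x L^\x$.

\begin{lem}\label{adjoin}
Let $y\in K$ and $z\in L$ be zeros of $P\in E\{Y\}$, where $P=0$ is allowed.
Suppose that $(Q(y),Q(z))$ is linked for every $Q\in E\{Y\}$ simpler than $P$.
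Then there is a $j$-embedding $E\langle y\rangle\to L$ over $E$ sending $y$ to $z$.
\end{lem}
\begin{proof}
We claim that for each $R\in E\{Y\}$, the pair $(R(y),R(z))$ is linked or equal to $(0,0)$.
If $P=0$, this is the hypothesis.
Otherwise, let $r$ be the order of $P$, let $I$ be its leading coefficient as a polynomial in $Y^{(r)}$, and let $S\coloneqq\partial P/\partial Y^{(r)}$.
For $n\ges1$, the polynomial $P^{(n)}-SY^{(r+n)}$ involves only $Y,\dots,Y^{(r+n-1)}$.
Use this to eliminate the higher derivatives from $R$, and then divide by $P$.
We obtain $(IS)^mR\equiv Q$ modulo the differential ideal generated by $P$, for some $m$ and some $Q$ that is zero or simpler than $P$.
Since $I$ and $S$ are also simpler than $P$, the claim follows.

Hence $y\mapsto z$ defines a differential field embedding $i\colon E\langle y\rangle\to L$ over $E$, and $(u,i(u))$ is linked for every $u\neq0$.
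It follows that $i$ preserves valuations and signs and agrees with $j$ on residues.
\end{proof}

\section{Extending the residue field}\label{sec:res}

\begin{lem}\label{resext}
If $\bm k_E\neq\bm k$, then $E$ is extendable.
\end{lem}
\begin{proof}
Let $d\in\bm k\setminus\bm k_E$, and let $p\in\bm k_E\{Y\}$ have least complexity subject to $p(d)=0$.
Lift $p$ to $P\in\ca O_E\{Y\}$ with the same monomials, and lift $d$ to $a\in\ca O$.
If $p\neq0$, say of order $r$, then $(\partial p/\partial Y^{(r)})(d)\neq0$ by minimality, so \ref{DH2} applies to $P(a+Y)$.
Thus, whether or not $p=0$, there is a zero $y\in\ca O$ of $P$ with residue $d$.
Likewise $P$ has a zero $z\in\ca O_L$ with residue $j(d)$.

Let $Q\in E\{Y\}$ be simpler than $P$, and take $c\in E^\x$ with $c\asymp Q$.
The reduction $q\in\bm k_E\{Y\}$ of $Q/c$ is nonzero and involves only monomials of $Q$, so it is simpler than $p$.
Therefore $Q(y)/c$ and $Q(z)/c$ have the nonzero residues $q(d)$ and $j(q(d))$.
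Now apply Lemma~\ref{adjoin}.
\end{proof}

\begin{lem}\label{rc}
If $\bm k_E=\bm k$ and $E$ is not real closed, then $E$ is extendable.
\end{lem}
\begin{proof}
The real closure of $E$ in $K$ embeds into $L$ over $E$ as an ordered field.
This embedding respects the derivation, since derivations extend uniquely to algebraic extensions in characteristic~$0$.
It respects the valuation, since the real closure has only one convex valuation ring lying over $\ca O_E$ \cite[Corollary~3.5.18]{ADH}.
\end{proof}

\section{Extending the value group}\label{sec:val}

By Lemma~\ref{dagger}, the size of a product is decided by its logarithmic derivative.
This gives the following test.

\begin{lem}\label{monomials}
Let $(y_n)$ and $(z_n)$ be families in $K^\x$ and $L^\x$, with $y_n$ and $z_n$ of the same sign for each $n$.
Suppose that for all $a\in E^\x$ and all nonzero finitely supported families $(m_n)$ of integers, the elements
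\[
\Big(a\prod_n y_n^{m_n}\Big)^{\dagger}\qquad\text{and}\qquad\Big(a\prod_n z_n^{m_n}\Big)^{\dagger}
\]
are both $\succ1$ and have the same sign.
Then $y_n\mapsto z_n$ defines an embedding over $E$ of the ordered valued field generated by the $y_n$ over $E$ into $L$.
\end{lem}
\begin{proof}
By Lemma~\ref{dagger}\ref{dagger1}, the two products are both $\succ1$ or both $\prec1$.
Apply this to quotients of terms.
It shows that a nonzero polynomial over $E$ has a single dominant term when evaluated at $(y_n)$, and that the same term dominates at $(z_n)$.
So its two values are nonzero and have the same sign.
Comparing the dominant terms of two polynomials shows that $\prece$ is preserved too.
\end{proof}

Call a nonzero element of $K$ or $L$ \deft{new} if its valuation is not in $\Gamma_E$.
We say that $y\in K$ and $z\in L$ \deft{match} if both are new, they have the same sign, and $y\succ a\Leftrightarrow z\succ a$ for all $a\in E^\x$.
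If $y\succ1$ and $z$ match, then for all $c\in E$ and nonzero $m\in\Z$,
\begin{equation}\label{match}
c+my\ \text{ and }\ c+mz\ \text{ are both $\succ1$ and have the same sign.}
\end{equation}
Indeed, either $c$ dominates in both sums, or the second summand dominates in both.

\begin{prop}\label{valext}
Suppose that $E\neq K$ is real closed, $\bm k_E=\bm k$, and every element of $K$ has a best approximation.
Then $E$ is extendable.
\end{prop}
\begin{proof}
If $b$ is a best approximation to $f\in K\setminus E$, then $f-b$ is new.
Otherwise $\bm k_E=\bm k$ would give $a\in E$ with $f-b\sim a$, and $b+a$ would be closer to $f$.
In particular, $K$ has new elements.

\medskip\noindent
\textit{Case 1: there are a new $u\in K$ and an $s\in E$ with $u^\dagger-s\prece1$.}
Take positive $y\in K$ and $z\in L$ with $y^\dagger=s$ and $z^\dagger=s$.
Then $y\asymp u$ by Lemma~\ref{dagger}\ref{dagger1}, so $y$ is new.
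Let $a\in E^\x$ and $0\neq m\in\Z$.
As $\Gamma_E$ is divisible, $ay^m\not\asymp1$, so $(ay^m)^\dagger=a^\dagger+ms\succ1$.
This element of $E$ is also $(az^m)^\dagger$.
Lemma~\ref{monomials} therefore embeds $E(y)$ into $L$ with $y\mapsto z$, and the embedding commutes with the derivation.

\medskip\noindent
\textit{Case 2: $u^\dagger\notin E+\ca O$ for every new $u\in K$.}
Start with a new $y_0\succ1$.
Given a new $y_n$, let $b_n$ be a best approximation to $y_n^\dagger$ and define $y_{n+1}$ by
\[
y_n^\dagger\ =\ b_n+y_{n+1}.
\]
By the case assumption $y_{n+1}\succ1$, and $y_{n+1}$ is new by the first paragraph.

We claim that there are $z_n\in L$ matching $y_n$ with $z_n^\dagger=b_n+z_{n+1}$ for all $n$.
By saturation, it is enough to find $z_0,\dots,z_N$ for a given $N$.
Since $\Gamma_L$ is a dense order without endpoints, saturation provides $z_N$ matching $y_N$.
Given $z_{n+1}$ matching $y_{n+1}$, choose $z_n\in L^\x$ with $z_n^\dagger=b_n+z_{n+1}$ and with the sign of $y_n$.
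For $a\in E^\x$ and $c\coloneqq b_n-a^\dagger$ we have
\[
(y_n/a)^\dagger=c+y_{n+1},\qquad (z_n/a)^\dagger=c+z_{n+1}.
\]
By \eqref{match} and Lemma~\ref{dagger}\ref{dagger1}, the quotients $y_n/a$ and $z_n/a$ are both $\succ1$ or both $\prec1$.
So $z_n$ matches $y_n$, which proves the claim.

Since $y_{n+1}$ is new, Lemma~\ref{dagger}\ref{dagger2} gives
\[
y_{n+1}\ \prece\ b_n+y_{n+1}\ =\ y_n^\dagger\ \prec\ y_n,
\]
and in the same way $z_{n+1}\prec z_n$.
Now let $a$ and $(m_n)$ be as in Lemma~\ref{monomials}, and let $l$ be least with $m_l\neq0$.
With $c\coloneqq a^\dagger+\sum_n m_nb_n\in E$ we get
\[
\Big(a\prod_n y_n^{m_n}\Big)^\dagger\ =\ c+\sum_n m_ny_{n+1}\ \sim\ c+m_ly_{l+1},
\]
because the omitted terms are $\prec y_{l+1}\prece c+m_ly_{l+1}$.
The same holds for the $z_n$.
By \eqref{match}, Lemma~\ref{monomials} applies and embeds $E(y_0,y_1,\dots)$ into $L$.
This field is closed under the derivation, and the embedding commutes with it, since $y_n'=y_n(b_n+y_{n+1})$ and $z_n'=z_n(b_n+z_{n+1})$.
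\end{proof}

\section{Immediate extensions}\label{sec:imm}

\begin{ass}
In this section, $E$ is real closed.
\end{ass}

Lemma~\ref{equalizer} and Proposition~\ref{zero} below use neither $j$ nor saturation, so they also hold with $L$ in place of $K$.

\subsection{Equalizers}
The \deft{weight} of a monomial $\prod_n(Y^{(n)})^{m_n}$ is $\sum_n nm_n$.
For $H\in K\{Y\}$ and $w\in\N$, let $v_w(H)$ be the least valuation of a coefficient of $H$ at a monomial of weight at least $w$.
Thus $v(H)=v_0(H)\les v_1(H)\les\cdots$, and $v_w(H)=\infty$ for large $w$.

Let $H\neq0$ be homogeneous of degree $d$.
For $g\in K^\x$, put $H_{\ltimes g}\coloneqq g^{-d}H_{\x g}$, so that $(H_{\ltimes g})_{\ltimes h}=H_{\ltimes gh}$.
This polynomial arises from $H$ by the substitution
\[
Y^{(n)}\ \longmapsto\ Y^{(n)}+\sum_{l<n}\binom nl\frac{g^{(n-l)}}{g}\,Y^{(l)}.
\]
The substitution changes each monomial only by terms of lower weight.
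By Lemma~\ref{dagger}\ref{dagger2}, their coefficients have valuation $\ges o(vg)$.
Hence
\begin{equation}\label{triangular}
v_w(H_{\ltimes g}-H)\ \ges\ v_{w+1}(H)+o(vg).
\end{equation}
Apply \eqref{triangular} to pass from $H_{\ltimes g}$ to $H_{\ltimes h}$ and back.
Since $o(0)=\{0\}$, we see that $v^H_w(\gamma)\coloneqq v_w(H_{\ltimes g})$ depends only on $\gamma=vg$.
We also see that $v^H_w$ is either identically $\infty$, or finite everywhere and satisfies, for all $\beta,\gamma\in\Gamma$,
\begin{gather}
v^H_w(\beta)-v^H_w(\gamma)\ \in\ o(\beta-\gamma),\label{slow}\\
v^H_{w+1}(\gamma)-v^H_w(\gamma)>O(\beta-\gamma)\ \Longrightarrow\ v^H_w(\beta)=v^H_w(\gamma).\label{constant}
\end{gather}

Here is the version of the Equalizer Theorem that we need.

\begin{lem}\label{equalizer}
Let $A,H\in K\{Y\}$ be nonzero and homogeneous, with $\deg A<\deg H$.
Then there is $e\in K^\x$ such that $H_{\x e}\asymp A_{\x e}$, and $H_{\x g}\prec A_{\x g}$ whenever $0\neq g\prec e$.
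If for every $g\in E^\x$ all nonzero coefficients of $A_{\x g}$ and $H_{\x g}$ have valuation in $\Gamma_E$, then we can take $e\in E^\x$.
\end{lem}
\begin{proof}
Let $G\coloneqq\Gamma_E$ under the additional hypothesis, and $G\coloneqq\Gamma$ otherwise.
Then $G$ is divisible, and the functions $v^H_w$ and $v^A_w$ map $G$ into $G\cup\{\infty\}$.
Let $n\coloneqq\deg H-\deg A$.
For $\gamma=vg$, put
\[
\phi(\gamma)\ \coloneqq\ v(H_{\x g})-v(A_{\x g})\ =\ n\gamma+v^H_0(\gamma)-v^A_0(\gamma).
\]
By \eqref{slow},
\begin{equation}\label{slope}
\phi(\beta)-\phi(\gamma)\ =\ n(\beta-\gamma)+o(\beta-\gamma).
\end{equation}
So $\phi$ is strictly increasing, and it suffices to find a zero of $\phi$ in $G$.

Let $p(\gamma)$ be the largest $w$ with $v^H_w(\gamma)-v^H_0(\gamma)\in O(\phi(\gamma))$, and define $q(\gamma)$ in the same way from $A$.
Fix $\gamma\in G$ minimizing $p(\gamma)+q(\gamma)$, and put
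\[
p\coloneqq p(\gamma),\qquad q\coloneqq q(\gamma),\qquad\Delta\coloneqq O(\phi(\gamma)),\qquad X\coloneqq G\cap(\gamma+\Delta).
\]
Let $\beta\in X$.
By \eqref{slope} and \eqref{slow}, we have $\phi(\beta)\in\Delta$ and $v^H_{p+1}(\beta)-v^H_0(\beta)>\Delta$.
Hence $p(\beta)\les p$, and likewise $q(\beta)\les q$.
By minimality, $p(\beta)=p$ and $q(\beta)=q$.
Moreover, $v^H_p(\beta)=v^H_p(\gamma)$ and $v^A_q(\beta)=v^A_q(\gamma)$ by \eqref{constant}.
So with $\alpha\coloneqq\big(v^A_q(\gamma)-v^H_p(\gamma)\big)/n\in G$, every $\beta\in X$ satisfies
\[
n(\beta-\alpha)\ =\ \phi(\beta)+\big(v^H_p(\beta)-v^H_0(\beta)\big)-\big(v^A_q(\beta)-v^A_0(\beta)\big)\ \in\ O(\phi(\beta)).
\]
Taking $\beta=\gamma$ shows that $\alpha\in X$.
Taking $\beta=\alpha-\phi(\alpha)/n\in X$ then shows that $\phi(\alpha)\in O(\phi(\beta))$.
But for this $\beta$, \eqref{slope} gives $\phi(\beta)\in o(\phi(\alpha))$.
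Thus $\phi(\alpha)\in o(\phi(\alpha))$, that is, $\phi(\alpha)=0$.
\end{proof}

\subsection{Zeros in a chain of balls}
A \deft{ball} of $K$ is a set $a+g\ca O$ with $a\in K$ and $g\in K^\x$; we call $g$ a \deft{radius} of it.
We say that $Q\in K\{Y\}$ is \deft{stable} on this ball if $Q(a+gY)\sim Q(a)$, which entails $Q(a)\neq0$.
Suppose this holds and $b+h\ca O\subseteq a+g\ca O$.
Substituting $(b-a)/g+(h/g)Y\in\ca O\{Y\}$ for $Y$ gives $Q(b+hY)\sim Q(a)$.
So stability does not depend on the choice of $a$ and $g$, it passes to smaller balls, and it implies $Q(b)\sim Q(a)$ for all $b\in a+g\ca O$.

Let $\ca N$ be a nonempty chain of balls $a+g\ca O_E$ of $E$.
Write $\ca N_K$ and $\ca N_L$ for the intersections of the corresponding balls of $K$ and of $L$.
Say that $Q\in E\{Y\}$ is \deft{stable along $\ca N$} if it is stable on some member of $\ca N$.
This notion depends only on $E$.
Nonzero constants are stable along $\ca N$, and $0$ is not.

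\begin{prop}\label{zero}
Let $P\in E\{Y\}$ have least complexity among the differential polynomials that are not stable along $\ca N$.
If $\ca N_K\neq\emptyset$, then $P$ has a zero in $\ca N_K$.
\end{prop}
\begin{proof}
We may assume $P\neq0$; let $r$ be its order.
Fix $f\in\ca N_K$ and put $F\coloneqq P(f+Y)$.
In this proof, a radius is an element of $E^\x$ that is a radius of a member of $\ca N$.
So $\ca N_K$ is the intersection of the balls $f+g\ca O$ over all radii $g$.

If $Q\in E\{Y\}$ is simpler than $P$, then it is stable along $\ca N$, so $Q(f)\sim c$ for some $c\in E^\x$.
Taking $Q=\partial P/\partial Y^{(r)}$ shows that $F_1\neq0$.
For $g\in E^\x$ and $l\in\N$, the chain rule gives
\begin{equation}\label{chain}
\frac{\partial F_{\x g}}{\partial Y^{(l)}}\ =\ Q(f+gY),\qquad\text{where}\quad Q\ \coloneqq\ \sum_{m\ges l}\binom ml g^{(m-l)}\frac{\partial P}{\partial Y^{(m)}}\ \in\ E\{Y\}.
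\end{equation}
This $Q$ is zero or simpler than $P$.
Iterating \eqref{chain}, each nonzero coefficient of $F_{\x g}-F_0$ is the value at $f$ of an element of $E\{Y\}$ simpler than $P$.
So its valuation lies in $\Gamma_E$.

Let $d\ges2$ with $F_d\neq0$.
By the previous paragraph, Lemma~\ref{equalizer} gives $e$ \emph{in $E^\x$} with $(F_d)_{\x e}\asymp(F_1)_{\x e}$.
Choose $l$ such that $Y^{(l)}$ occurs in a monomial of $(F_d)_{\x e}$ whose coefficient has least valuation, and let $Q$ be given by \eqref{chain} with $g=e$.
The part of $Q(f+eY)$ of degree $d-1\ges1$ is $\asymp(F_d)_{\x e}$.
Its constant term is a coefficient of $(F_1)_{\x e}$, and so is $\prece(F_d)_{\x e}$.
Thus $Q$ is nonzero and is not stable on $f+e\ca O$.
But $Q$ is simpler than $P$, so it is stable on $f+g\ca O$ for some radius $g$.
Therefore $g\prec e$.
Doing this for each $d$ and using Lemma~\ref{equalizer}, we obtain a radius $g_0$ such that
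\begin{equation}\label{linear}
(F_d)_{\x g}\ \prec\ (F_1)_{\x g}\qquad\text{for all $d\ges2$ and all $g\in K^\x$ with $g\prece g_0$.}
\end{equation}

If $F_0=0$, then $f$ is the required zero.
Otherwise, Lemma~\ref{equalizer} gives $h\in K^\x$ with $(F_1)_{\x h}\asymp F_0$.
Suppose some radius $g$ satisfies $g\prec h$; we can arrange that $g\prece g_0$.
Then $(F_1)_{\x g}\prec F_0$, so $F_{\x g}\sim F_0$ by \eqref{linear}.
This makes $P$ stable along $\ca N$, a contradiction.
Hence $h\prece g$ for every radius $g$, and so $f+h\ca O\subseteq\ca N_K$.

By \eqref{linear}, $R\coloneqq F_{\x h}/F_0$ lies in $\ca O\{Y\}$ and reduces to $1+A$, with $A\in\bm k\{Y\}$ nonzero, homogeneous, and linear.
By \ref{DH1} there is $a\in\ca O$ with $R(a)\prec1$.
Then $R(a+Y)$ reduces to $A$, so \ref{DH2} gives a zero $u\in a+\cao$ of $R$.
Now $f+hu\in\ca N_K$ is a zero of $P$.
\end{proof}

\begin{cor}\label{immext}
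If some $f\in K$ has no best approximation, then $E$ is extendable.
\end{cor}
\begin{proof}
For each $a\in E$ there is $b\in E$ with $f-b\prec f-a$, and then $f-a\sim b-a$.
So $v(f-E)$ is a subset of $\Gamma_E$ with no largest element.
The balls $a+g\ca O_E$ with $a\in E$, $g\in E^\x$, and $f-a\prece g$ therefore form a nonempty chain $\ca N$ with $f\in\ca N_K$ and $\ca N_K\cap E=\emptyset$.
By saturation, $\ca N_L\neq\emptyset$.

Let $P$ be as in Proposition~\ref{zero}.
Applying that proposition in $K$ and in $L$ gives zeros $y\in\ca N_K$ and $z\in\ca N_L$ of $P$.
Each $Q\in E\{Y\}$ simpler than $P$ is stable on some $a+g\ca O_E\in\ca N$.
So $Q(y)\sim Q(a)$ and $Q(z)\sim Q(a)$, whence $(Q(y),Q(z))$ is linked.
Since $y\notin E$, Lemma~\ref{adjoin} finishes the proof.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Extending embeddings}

\begin{prop}\label{embed}
Suppose that $L$ is $|K|^+$-saturated, and let $j\colon\bm k\to\bm k_L$ be an ordered differential field embedding.
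Then every $j$-embedding of a differential subfield of $K$ into $L$ extends to a $j$-embedding $K\to L$.
\end{prop}
\begin{proof}
By Zorn's lemma, take a maximal extension that is a $j$-embedding.
Its domain $E$ is not extendable.
Thus $\bm k_E=\bm k$ by Lemma~\ref{resext}, and $E$ is real closed by Lemma~\ref{rc}.
Every element of $K$ has a best approximation by Corollary~\ref{immext}.
Hence $E=K$ by Proposition~\ref{valext}.
\end{proof}

\subsection{The Equivalence Theorem}
Let $\ca L_{\res}$ be any language containing that of ordered differential rings, and expand $\bm k$ and $\bm k_L$ to $\ca L_{\res}$-structures.
Following \cite[\S7]{PC}, form the two-sorted structure $\bm K=(K,\bm k;\pi_2)$.
Its first sort has the language $\{+,-,\cdot,0,1,\partial,\les,\prece\}$, and $\pi_2(a,b)$ is $\overline{a/b}$ if $a\prece b\neq0$ and is $0$ otherwise.
Define $\bm L$ likewise.
The class of all such structures is elementary.

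A \deft{good map} from $\bm K$ to $\bm L$ is a pair $(i,j)$ such that:
\begin{enumerate}
\item $i$ is an ordered valued differential field embedding of a differential subfield $E$ of $K$ into $L$;
\item $j$ is a partial $\ca L_{\res}$-elementary map from $\bm k$ to $\bm k_L$ whose domain contains $\bm k_E$;
\item $j(\overline a)=\overline{i(a)}$ for all $a\in\ca O_E$.
\end{enumerate}
The inverse of a good map is good, and a good map stays good when $\bm K$ and $\bm L$ are replaced by elementary extensions.
The next result is \cite[Theorem~7.2]{PC}.

\begin{thm}\label{eqthm}
Good maps from $\bm K$ to $\bm L$ are partial elementary maps.
\end{thm}
\begin{proof}
Let $(i,j)$ be good, and take a $|K|^+$-saturated elementary extension $\bm L_1$ of $\bm L$.
Extend $j$ to an elementary embedding of $\bm k$ into the residue field of $\bm L_1$, and then extend $i$ by Proposition~\ref{embed}.
This gives a good map $\bm K\to\bm L_1$ that is defined everywhere.
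The same argument extends its inverse to an everywhere defined good map $\bm L_1\to\bm K_1$, for some elementary extension $\bm K_1$ of $\bm K$.
Continuing alternately, we obtain elementary chains $(\bm K_n)$ and $(\bm L_n)$ above $\bm K$ and $\bm L$, and an isomorphism $\bigcup_n\bm K_n\to\bigcup_n\bm L_n$ extending $(i,j)$.
So $(i,j)$ is elementary.
\end{proof}

\begin{cor}\label{ake}
The structures $\bm K$ and $\bm L$ are elementarily equivalent if and only if the $\ca L_{\res}$-structures $\bm k$ and $\bm k_L$ are.
\end{cor}
\begin{proof}
Suppose $\bm k\equiv\bm k_L$.
Each rational number is definable without parameters, so the identity on $\Q$ is a partial elementary map from $\bm k$ to $\bm k_L$.
Together with the identity on the trivially valued subfields $\Q$ of $K$ and $L$, it forms a good map.
So $\bm K\equiv\bm L$ by Theorem~\ref{eqthm}.
The converse is clear.
\end{proof}

The ordered differential residue field is interpretable in $K$ without parameters, uniformly in $K$.
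Hence Theorem~\ref{int:ake} is the case of Corollary~\ref{ake} in which $\ca L_{\res}$ is the language of ordered differential rings.

\subsection{Relative quantifier elimination}
Finally, we recover \cite[Theorem~7.5, Corollary~7.6]{PC} by the usual argument.
Let $x$ and $y$ be finite tuples of variables of the first and second sort, respectively.

\begin{cor}\label{relQE}
Uniformly in $\bm K$, every formula $\varphi(x,y)$ is equivalent to a boolean combination of quantifier-free formulas $\theta(x)$ of the first sort and formulas
\[
\psi\big(\pi_2(P_1(x),Q_1(x)),\dots,\pi_2(P_m(x),Q_m(x)),y\big),
\]
where $\psi$ is an $\ca L_{\res}$-formula and the $P_l,Q_l$ are differential polynomials over $\Z$.
In particular, $\bm K$ and the $\ca L_{\res}$-structure $\bm k$ define the same subsets of $\bm k^n$ with parameters.
\end{cor}
\begin{proof}
By compactness, it suffices to show that tuples $(a,d)$ in $\bm K$ and $(a^*,d^*)$ in $\bm L$ that agree on these formulas have the same type.
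Agreement on the formulas $\theta$ gives an ordered valued differential field isomorphism $i\colon\Q\langle a\rangle\to\Q\langle a^*\rangle$ with $a\mapsto a^*$.
Agreement on the others says that the map induced by $i$ on residue fields, together with $d\mapsto d^*$, is a well-defined partial elementary map $j$.
So $(i,j)$ is good, and Theorem~\ref{eqthm} applies.
For the last assertion, substitute parameters for $x$.
\end{proof}

\end{document}
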